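% Claude. Autonomous unpublished manuscript
\input amstex
\input amsppt.sty
\magnification=1200
\NoBlackBoxes
\def\diam{\operatorname{diam}}
\def\vol{\operatorname{vol}}

\topmatter
\title
$L_h^2$-domains of holomorphy via division
\endtitle
\abstract We derive the Pflug--Zwonek characterization of $L_h^2$-domains of
holomorphy by the Bergman kernel from Skoda's division theorem, without
potential theory or slicing. We also reprove their geometric
characterization, replacing the appeal to Sadullaev's theorem by a dimension
count.
\endabstract
\keywords Bergman kernel, $L_h^2$-domain of holomorphy, division theorem,
pluripolar sets
\endkeywords
\endtopmatter

\document
Throughout, $\triangle(r)$ is the open disc in $\Bbb C$ with centre $0$ and
radius $r$, $E:=\triangle(1)$, and $B(a,r)\subset\Bbb C^n$ is the open
Euclidean ball. The supremum of $|q|$ over a set $X$ is written $\|q\|_X$.
Subharmonic functions may be identically $-\infty$. A set is {\it
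pluripolar\/} ({\it polar\/} if $n=1$) when it lies locally in
$\{u=-\infty\}$ for some plurisubharmonic $u\not\equiv-\infty$.

Let $D\subset\Bbb C^n$ be a bounded domain. We write $L_h^2(D)$ for the
Hilbert space of square integrable holomorphic functions on $D$, and
$\|\cdot\|$ for its norm. The {\it Bergman kernel\/} is
$$K_D(z):=\sup\{|f(z)|^2:f\in L_h^2(D),\ \|f\|\leq1\},\quad z\in D.$$

The domain $D$ is an {\it $L_h^2$-domain of holomorphy\/} unless there exist
domains $D_0,D_1$, with $\emptyset\neq D_0\subset D\cap D_1$ and
$D_1\not\subset D$, such that each $f\in L_h^2(D)$ agrees on $D_0$ with some
$\tilde f\in\Cal O(D_1)$. We call a point $w\in\partial D$ {\it removable\/}
if there is a ball $B$ centred at $w$ such that each $f\in L_h^2(D)$ agrees
on the whole of $B\cap D$ with some $\tilde f\in\Cal O(B)$.

Pflug and Zwonek \cite{Pfl-Zwo} compared the following three conditions:
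$$\gather
\text{$D$ is an $L_h^2$-domain of holomorphy},\tag{1}\\
\text{$\limsup_{D\owns z\to w}K_D(z)=\infty$ for every $w\in\partial D$},
\tag{2}\\
\text{no $w\in\partial D$ has a neighborhood $U$ with $U\setminus D$
pluripolar}.\tag{3}
\endgather$$
Their main result is Theorem 1 below, and Theorem 2 is its geometric
companion.

\proclaim{Theorem 1} For a bounded pseudoconvex domain $D\subset\Bbb C^n$,
conditions \thetag{1} and \thetag{2} are equivalent.
\endproclaim

\proclaim{Theorem 2} For a bounded pseudoconvex domain $D\subset\Bbb C^n$,
conditions \thetag{1} and \thetag{3} are equivalent.
\endproclaim

The proof of Theorem 1 in \cite{Pfl-Zwo} begins in the plane. There it uses
the description of removable sets as polar sets, the polarity of the set of
irregular points, and Ohsawa's lower bound for the kernel. It reaches higher
dimensions through the Ohsawa--Takegoshi theorem, an extension lemma for sets
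with polar slices, and the growth of $K_D$ at points with an outer cone.
Theorem 2 needs in addition a theorem of Sadullaev \cite{Sad}, which comes
from the theory of rational approximation. For later work on the continuation
of $L_h^2$-functions see \cite{Irg}. The recent notes \cite{Chen} give a Baire
category proof of a statement resembling Theorem 1 (Proposition 1.6.2 there).
However, they define an $L^2$-domain of holomorphy by the existence of a
square integrable holomorphic function that is unbounded near every boundary
point. So that statement does not address analytic continuation, which is the
issue in \thetag{1}.

The purpose of this note is to prove Theorem 1 from a single quoted result,
Skoda's division theorem, and the uniform boundedness principle. The argument
is the same in all dimensions. Its new point is that a local bound for $K_D$
makes division by $z-a$ uniformly bounded as $a$ approaches the boundary.
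Afterwards we prove Theorem 2, including the case of Sadullaev's theorem that
it requires.

Several ingredients have a history. Division at points outside $\bar D$ is a
known way to treat fat domains (cf. \cite{Pfl}, \cite{Liu-Zha}). Division in
$L_h^2(D)$ at a fixed point of $D$, without uniform bounds, is Theorem 5 of
\cite{Clo}. Producing a power series by repeated division is an idea of
Gleason \cite{Gle}. In the plane, removability of $w$ was linked to the
Fredholm property of multiplication by $z-w$ in \cite{Axl-Con-McD}.

We start with the theorem that we quote.

\proclaim{Theorem 3 {\rm (see \cite{Sko}, Th\'eor\`eme 1)}} Let
$D\subset\Bbb C^n$ be a pseudoconvex domain, let $g=(g_1,\dots,g_p)\not\equiv0$
be holomorphic on $D$, and let $\ell:=\min\{n,p-1\}$ and $\alpha>1$. If
$F\in\Cal O(D)$ and $I:=\int_D|F|^2|g|^{-2\alpha\ell-2}<\infty$, then
$F=\sum_jg_jf_j$ with $f_j\in\Cal O(D)$ and
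$$\int_D\sum_j|f_j|^2\,|g|^{-2\alpha\ell}\leq\frac{\alpha}{\alpha-1}\,I.$$
\endproclaim

\proclaim{Lemma 4} Let $D\subset\Bbb C^n$ be a bounded pseudoconvex domain
and put $c:=(2n-1)(\diam D)^{2n-1}$. For every $a\in D$ and $f\in L_h^2(D)$
there are $f_1,\dots,f_n\in L_h^2(D)$ such that
$$f=f(a)+\sum_{j=1}^n(z_j-a_j)f_j\tag{4}$$
and
$$\sum_{j=1}^n\|f_j\|^2\leq cI,\qquad\text{where }\
I:=\int_D\frac{|f-f(a)|^2}{|z-a|^{2n+1}}<\infty.\tag{5}$$
\endproclaim
\demo{Proof} Near $a$ the integrand is $O(|z-a|^{1-2n})$, so $I<\infty$. For
$n=1$ take $f_1:=(f-f(a))/(z-a)$. For $n\geq2$ apply Theorem 3 to
$F:=f-f(a)$, $g:=z-a$ and $\alpha:=(2n-1)/(2n-2)$. Then
$2\alpha\ell=2n-1=\alpha/(\alpha-1)$, and $|g|\leq\diam D$.
\qed
\enddemo

\demo{Proof of Theorem 1} A domain with a removable point clearly violates
\thetag{1}. It also violates \thetag{2}. Indeed, on a slightly smaller ball
every $f\in L_h^2(D)$ is bounded, so $K_D$ is bounded there by the uniform
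boundedness principle. It remains to find a removable point when either
condition fails.

{\it Suppose that \thetag{1} fails}, and take $D_0,D_1$ as in the definition.
Let $a\in D\cap D_1$ and $f\in L_h^2(D)$. By \thetag{4}, the equality
$$\tilde f=f(a)+\sum_j(z_j-a_j)\tilde f_j$$
holds on $D_0$, and hence on $D_1$. At $z=a$ it reads $\tilde f(a)=f(a)$. So
$\tilde f=f$ on all of $D\cap D_1$. The connected set $D_1$ meets both $D$ and
its complement, so it contains a point of $\partial D$. That point is
removable.

{\it Suppose that \thetag{2} fails at $w$}, say $K_D\leq M$ on
$D\cap B(w,2r)$. Let $\sigma$ be the area of the unit sphere in $\Bbb C^n$,
and decrease $r$ so that $Mc\sigma r\leq1/2$. Take $a\in D\cap B(w,r)$ and
$f\in L_h^2(D)$, and let $f_j$ and $I$ be as in Lemma 4. On $D\cap B(a,r)$ we
have
$$|f-f(a)|^2\leq|z-a|^2\sum_j|f_j|^2\leq McI\,|z-a|^2.$$
Insert this into the definition of $I$. Since
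$\int_{B(a,r)}|z-a|^{1-2n}=\sigma r$, we get
$$I\leq Mc\sigma r\,I+r^{-2n-1}\|f-f(a)\|^2
\leq\tfrac12I+r^{-2n-1}\bigl(1+\sqrt{M\vol D}\,\bigr)^2\|f\|^2.$$
As $I$ is finite, the term $\frac12I$ can be absorbed on the left. Then
\thetag{5} gives
$$\|f_j\|\leq C\|f\|,\quad j=1,\dots,n,\tag{6}$$
with $C>0$ {\it independent of $a$ and $f$}.

Now divide each $f_j$ in the same way, and continue. This yields functions
$f_J$, indexed by words $J=(j_1,\dots,j_k)$ of length $|J|=k$ in the letters
$1,\dots,n$, with $f_\emptyset=f$ and $\|f_J\|\leq C^k\|f\|$. Writing
$(z-a)_J:=\prod_{i=1}^k(z_{j_i}-a_{j_i})$, we have for every $N$
$$f(z)=\sum_{k<N}\ \sum_{|J|=k}f_J(a)(z-a)_J+\sum_{|J|=N}f_J(z)(z-a)_J,
\quad z\in D.$$
The homogeneous polynomial of degree $k$ in the first sum is bounded by
$\sqrt M\|f\|(nC|z-a|)^k$ on $\Bbb C^n$. The remainder is bounded by
$\sqrt M\|f\|(nC|z-a|)^N$ on $D\cap B(a,r)$. Put $\rho:=\min\{r,1/(nC)\}$.
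Then the series converges locally uniformly in $B(a,\rho)$, and its sum equals
$f$ on $D\cap B(a,\rho)$. Because $\rho$ does not depend on $a$, we may choose
$a\in D\cap B(w,\rho/2)$. Then $B(w,\rho/2)\subset B(a,\rho)$, so $w$ is
removable.
\qed
\enddemo

Theorem 1 is now proved, and the rest of the note concerns Theorem 2. We shall
need four standard facts from potential theory.

(a) A compact non-polar set in $\Bbb C$ carries a probability measure whose
logarithmic potential is locally bounded (Frostman's theorem, \cite{Ran}).

(b) Let $K\subset\Bbb C$ be compact, polar and nonempty. Then almost every
circle centred at $0$ misses $K$. For each $\eta>0$ there is a monic
polynomial $p$ of some degree $d\geq1$, with zeros in $K$, such that
$\|p\|_K<\eta^d$ (take a Fekete polynomial, \cite{Ran}).

(c) If $X,Q\subset\Bbb C^n$ are compact and $X$ is not pluripolar, then there
is a $C\geq1$ such that $\|q\|_Q\leq C^{\deg q}\|q\|_X$ for all polynomials
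$q\not\equiv0$ (the Bernstein--Walsh inequality, \cite{Kli}, Chapter 5).

(d) If $u\leq-1$ is subharmonic on a domain and $u\not\equiv-\infty$, then
$v:=\log(-u)$ has a locally square integrable gradient (cf. \cite{Chen},
Section 1.3). Indeed, for smooth $u$ we have $|\nabla v|^2\leq-\Delta v$. One
integrates this against a test function and regularizes. In particular, a
locally bounded subharmonic function has a locally square integrable gradient.

We also use two classical theorems. For $S\subset\Bbb C^m\times\Bbb C$ put
$S(z):=\{\zeta\in\Bbb C:(z,\zeta)\in S\}$.

\proclaim{Theorem 5 {\rm (see \cite{Ohs-Tak})}} If $D\subset\Bbb C^n$ is a
bounded pseudoconvex domain and $L$ is a complex line, then every function in
$L_h^2(D\cap L)$ is the restriction of a function in $L_h^2(D)$.
\endproclaim

\proclaim{Theorem 6 {\rm (see \cite{S\l o})}} Let $G\subset\Bbb C$ be a
domain and let $S\subset G\times\bar E$ be relatively closed, with all fibers
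$S(z)$ nonempty and with $(G\times\Bbb C)\setminus S$ pseudoconvex. Then for
every polynomial $q$ the function $z\mapsto\log\|q(z,\cdot)\|_{S(z)}$ is
subharmonic on $G$.
\endproclaim

The next statement is a local form of Sadullaev's theorem. The proof builds an
auxiliary polynomial by counting dimensions, as in Siegel's lemma. For a
related use of small polynomials to detect pluripolarity see \cite{Ero}.

\proclaim{Proposition 7} Let $m=n-1\geq1$ and $G:=\triangle(4)^m$. Let
$S\subset G\times\bar E$ be relatively closed, with all fibers $S(z)$ nonempty
and polar and with $(G\times\Bbb C)\setminus S$ pseudoconvex. Then
$X:=S\cap\bar E^n$ is pluripolar.
\endproclaim
\demo{Proof} Suppose not, and take $C$ from (c) for $X$ and
$Q:=\bar\triangle(3)^n$. Fix $\delta>0$ and put $\epsilon:=\delta^n$. Below,
$k\geq2$ is a large integer, and $z$ is called {\it close\/} to $a$ if
$\max_j|z_j-a_j|\leq2^{-k}$.

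First, for all large $k$ and every $a\in(\partial E)^m$ there is a monic
polynomial $p_a$ with zeros in $\bar E$ such that
$$\deg p_a\leq\epsilon k,\qquad
\|p_a\|_{S(z)}\leq2^{-k}\ \text{ for all $z$ close to $a$}.\tag{7}$$
To see this, let $b\in(\partial E)^m$. By (b) there is a monic $p$ of degree
$d\geq1$, with zeros in $\bar E$, such that $|p|<2^{-2d/\epsilon}$ on $S(b)$.
As $S$ is closed, the same bound holds on $S(z)$ for $z$ in a neighborhood of
$b$. Finitely many of these neighborhoods cover $(\partial E)^m$. For large
$k$, the points close to any given $a$ all lie in one of them. With the
corresponding $p$ and $d$, put $p_a:=p^{\lfloor\epsilon k/d\rfloor}$. Then
\thetag{7} holds, since $\lfloor\epsilon k/d\rfloor\geq\epsilon k/(2d)$ for
large $k$.

Let $R$ be the set of the $k^m$ points $a$ with $a_1^k=\dots=a_m^k=1$. We ask
for a polynomial $q(z,\zeta)$ such that $p_a$ divides $q(a,\cdot)$ for every
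$a\in R$. This imposes at most $\epsilon k\cdot k^m=(\delta k)^n$ linear
conditions. The polynomials of degree at most $\delta k$ in each variable form
a space of dimension $(\lfloor\delta k\rfloor+1)^n>(\delta k)^n$. So there is
such a $q$ with $\deg q\leq n\delta k$ and $\|q\|_Q=1$.

Since $|p_a|\geq1$ on $\partial\triangle(3)$, the maximum principle for
$q(a,\cdot)/p_a$ gives $|q(a,\cdot)|\leq|p_a|$ on $\bar E$. The Cauchy
estimates give $|\partial q/\partial z_j|\leq1$ on $\bar\triangle(2)^n$.
Together with \thetag{7}, this shows that
$$|q(z,\zeta)|\leq|p_a(\zeta)|+m2^{-k}\leq n2^{-k}
\quad\text{if $z$ is close to $a\in R$ and $\zeta\in S(z)$}.$$
Put $h(z):=\log\|q(z,\cdot)\|_{S(z)}$, $A:=\log(2^k/n)>0$ and
$Y:=\{t\in\Bbb C:|t^k-1|\leq2^{-k}\}$. The principal branch of $\tau^{1/k}$
is $1$-Lipschitz on $\{|\tau-1|\leq1/2\}$, so every point of $Y^m$ is close to
a point of $R$. Hence
$$h\leq-A\ \text{ on }Y^m,\qquad h\leq0\ \text{ on }\bar\triangle(3)^m.$$
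By Theorem 6, $h$ is subharmonic in each variable separately.

Now let $v$ be any subharmonic function on $\triangle(4)$ with $v\leq0$ on
$\bar\triangle(3)$ and $v\leq-A'<0$ on $Y$. The open set
$\{2^{-k}<|t^k-1|<2^k\}$ lies in $\triangle(3)$, and on it the maximum
principle gives
$$v(t)\leq\frac{A'}2\Bigl(\frac{\log|t^k-1|}{k\log2}-1\Bigr).$$
Since $|t^k-1|\leq2$ on $\bar E$, it follows that $v\leq-A'/4$ on $\bar E$.
Applying this to $h$ in one variable after another, we obtain
$h\leq-4^{-m}A$ on $\bar E^m$. Consequently,
$$1=\|q\|_Q\leq C^{n\delta k}\|q\|_X\leq C^{n\delta k}(n2^{-k})^{4^{-m}}.$$
Take $k$-th roots, let $k\to\infty$, and then let $\delta\to0$. The result is
$1\leq2^{-4^{-m}}$, which is false.
\qed
\enddemo

In the last proof, the cut-off argument is the standard one (cf. \cite{Chen},
Section 1.3). The use of Theorem 5 to obtain polar slices is taken from
\cite{Pfl-Zwo}, and the Cauchy transform is the classical test function in the
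plane.

\demo{Proof of Theorem 2} The proof of Theorem 1 shows that \thetag{1} fails
exactly when $D$ has a removable point. So it suffices to show that
$w\in\partial D$ is removable if and only if $U\setminus D$ is pluripolar for
some neighborhood $U$ of $w$.

($\Leftarrow$). We may assume that $U$ is a ball centred at $w$ and that
$U\setminus D\subset\{u=-\infty\}$, where $u\leq-1$ is plurisubharmonic on $U$
and $u\not\equiv-\infty$. Put $v:=\log(-u)$ and
$\chi_j:=\max\{0,\min\{1,2-v/j\}\}$. Each $\chi_j$ vanishes near
$U\setminus D$, and $\chi_j\to1$ almost everywhere. By (d),
$\nabla\chi_j\to0$ in $L^2_{\text{loc}}(U)$. Extend $f\in L_h^2(D)$ by zero to
the null set $U\setminus D$. Then $\chi_jf\to f$ and
$\bar\partial(\chi_jf)=f\bar\partial\chi_j\to0$ in $L^1_{\text{loc}}(U)$. So
$\bar\partial f=0$ on $U$ in the sense of distributions, and $f$ extends
holomorphically to $U$.

($\Rightarrow$). Let $B$ be a ball as in the definition of removability, and
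write points as $(z,\zeta)\in\Bbb C^m\times\Bbb C$ with $m=n-1$. After a
translation, a unitary map and a dilation, we have $w=0$ and
$(0,2)\in B\cap D$. Then $(z,2)\in B\cap D$ for all $z$ near $0$. We claim
that for such $z$ the compact set
$T_z:=\{\zeta\in\bar E:(z,\zeta)\notin D\}$ is polar.

If it is not, take a measure $\mu$ on $T_z$ as in (a), with potential $u$. The
function
$$g(\zeta):=\int\frac{d\mu(t)}{\zeta-t}=2\frac{\partial u}{\partial\zeta}$$
is holomorphic off $T_z$, and by (d) it lies in $L^2_{\text{loc}}(\Bbb C)$.
Theorem 5 provides an $f\in L_h^2(D)$ with $f(z,\zeta)=g(\zeta)$ whenever
$(z,\zeta)\in D$. The function $\tilde f(z,\cdot)$ is holomorphic on a disc
$\triangle(t_0)$ with $t_0>2$. It equals $g$ near $\zeta=2$, and hence for
$1<|\zeta|<t_0$. This is impossible, because
$\int_{|\zeta|=2}g\,d\zeta=2\pi i$. The claim follows, and it finishes the
proof if $n=1$.

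Let $n\geq2$. By (b), some circle $\{|\zeta|=s\}$ with $0<s<1$ misses $T_0$.
Rescale $\zeta$ and $z$ separately so that, with $G:=\triangle(4)^m$, we have
$\bar G\times\partial E\subset D$ and the set
$$S:=\bigl((G\times\bar E)\setminus D\bigr)\cup\bigl(G\times\{0\}\bigr)$$
has polar fibers. These fibers are nonempty. In $\{|\zeta|<1\}$ the set
$(G\times\Bbb C)\setminus S$ coincides with the pseudoconvex set
$D\cap(G\times(E\setminus\{0\}))$. Near $\{|\zeta|\geq1\}$ it coincides with
$G\times\Bbb C$. Since pseudoconvexity is a local property,
$(G\times\Bbb C)\setminus S$ is pseudoconvex. By Proposition 7, the set
$E^n\setminus D$ is pluripolar.
\qed
\enddemo

Both proofs work at a fixed boundary point. They therefore also give the
pointwise statement, Lemma 11 of \cite{Pfl-Zwo}, in which ``any neighborhood''
is to be read as ``some neighborhood''.

\proclaim{Corollary 8} Let $D\subset\Bbb C^n$ be a bounded pseudoconvex
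domain and let $w\in\partial D$. The following are equivalent: $K_D$ is
bounded near $w$; the point $w$ is removable; the set $U\setminus D$ is
pluripolar for some neighborhood $U$ of $w$.
\endproclaim

\Refs
\widestnumber\key{Axl-Con-McD}

\ref\key Axl-Con-McD \by S. Axler, J. B. Conway \& G. McDonald
\paper Toeplitz operators on Bergman spaces
\jour Canad. J. Math. \vol 34 \yr 1982 \pages 466--483 \endref

\ref\key Chen \by B.-Y. Chen
\paper Lectures on Bergman Theory (The first part)
\paperinfo arXiv:2611.22347 \endref

\ref\key Clo \by T. G. Clos
\paper Solvability of the Gleason problem on a class of bounded pseudoconvex
domains \paperinfo arXiv:2204.01121 \endref

\ref\key Ero \by O. Eroshkin \paper Pluripolarity of manifolds
\paperinfo arXiv:0712.0028 \endref

\ref\key Gle \by A. M. Gleason
\paper Finitely generated ideals in Banach algebras
\jour J. Math. Mech. \vol 13 \yr 1964 \pages 125--132 \endref

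\ref\key Irg \by M. Irgens
\paper Continuation of $L^2$-holomorphic functions
\jour Math. Z. \vol 247 \yr 2004 \pages 611--617 \endref

\ref\key Kli \by M. Klimek \book Pluripotential Theory
\publ Oxford University Press \yr 1991 \endref

\ref\key Liu-Zha \by Z. Liu \& X. Zhang
\paper A new characterization of $L^2$-domains of holomorphy with null thin
complements via $L^2$-optimal conditions \paperinfo arXiv:2401.05082 \endref

\ref\key Ohs-Tak \by T. Ohsawa \& K. Takegoshi
\paper On the extension of $L^2$ holomorphic functions
\jour Math. Z. \vol 195 \yr 1987 \pages 197--204 \endref

\ref\key Pfl \by P. Pflug
\paper Quadratintegrable holomorphe Funktionen und die Serre-Vermutung
\jour Math. Ann. \vol 216 \yr 1975 \pages 285--288 \endref

\ref\key Pfl-Zwo \by P. Pflug \& W. Zwonek
\paper $L_h^2$-domains of holomorphy and the Bergman kernel
\jour Studia Math. \vol 151 \yr 2002 \pages 99--108 \endref

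\ref\key Ran \by T. Ransford \book Potential Theory in the Complex Plane
\publ Cambridge University Press \yr 1995 \endref

\ref\key Sad \by A. Sadullaev
\paper Rational approximations and pluripolar sets
\jour Mat. Sb. \vol 119 \yr 1982 \pages 96--118 \endref

\ref\key Sko \by H. Skoda
\paper Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une
alg\`ebre de fonctions holomorphes avec poids
\jour Ann. Sci. \'Ecole Norm. Sup. (4) \vol 5 \yr 1972 \pages 545--579 \endref

\ref\key S\l o \by Z. S\l odkowski
\paper Analytic set-valued functions and spectra
\jour Math. Ann. \vol 256 \yr 1981 \pages 363--386 \endref

\endRefs
\enddocument
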